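\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spline reconstruction on combinatorial graphs]{A short proof of Pesenson's spline reconstruction theorem on combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Pesenson's theorem that a Paley-Wiener function on a graph is the limit of its interpolating variational splines. One operator inequality, a direct consequence of Bernoulli's inequality, yields the existence of the spline, its uniqueness and the error estimate together. The estimate is obtained for every real order $t\geq 2$ and with constant $1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper gives a simpler proof of the main theorem of Pesenson \cite{P09}, which recovers a Paley-Wiener function on a graph from its values on a subset of the vertices. The idea is to write the interpolation error as the solution of a linear equation on the unsampled vertices. The operator of this equation is bounded below by the identity, so the error is no larger than the right-hand side.

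We begin with the setting and the notation of \cite{P09}. Let $G$ be a finite or countable simple connected graph with vertex set $V(G)$ and uniformly bounded degrees $d(v)$. Write $L_{2}(G)$ for the space of square summable complex functions on $V(G)$, with inner product $\langle f,g\rangle=\sum_{v}f(v)\overline{g(v)}$. For $S\subset V(G)$, the functions vanishing outside $S$ form a closed subspace $L_{2}(S)$. The Laplace operator is
$$
\mathcal{L}f(v)=f(v)-\sum_{u\sim v}\frac{f(u)}{\sqrt{d(u)d(v)}}.
$$
It is bounded, self-adjoint and non-negative, and the proof uses no other property of it.

\bigskip

\textbf{Variational Problem}

\textsl{Let $U\subset V(G)$, $f\in L_{2}(G)$, $t>0$ and $\varepsilon\geq 0$. Among all $Y\in L_{2}(G)$ which agree with $f$ on $U$, minimize $\|(\varepsilon I+\mathcal{L})^{t/2}Y\|$.}

\bigskip

When there is exactly one minimizer, it is called the \textit{variational spline of order $t$} and is denoted by $Y^{U,f}_{t,\varepsilon}$. It depends on $f$ only through the values of $f$ on $U$. The next two notions are taken from \cite{P08}, \cite{P09}.

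\begin{defn}
For $\omega\geq 0$ the Paley-Wiener space $PW_{\omega}(G)$ is the range of the spectral projection $\mathbf{1}_{[0,\omega]}(\mathcal{L})$.
\end{defn}

\begin{defn}
Let $\Lambda>0$. A set $S\subset V(G)$ is a $\Lambda$-set if it satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\|\varphi\|\leq \Lambda\|\mathcal{L}\varphi\|,\qquad \varphi\in L_{2}(S).
\end{equation}
\end{defn}

With its two parts written together, Theorem 1.1 of \cite{P09} reads as follows.

\begin{thm}[Pesenson]\label{old}
Let $S$ be a $\Lambda$-set and $U=V(G)\setminus S$. Suppose that either

1) $\mathcal{L}$ is invertible, $\varepsilon=0$ and $\omega<1/\Lambda$, or

2) $\mathcal{L}$ is not invertible, $0<\varepsilon<1/\Lambda$ and $0<\omega<1/\Lambda-\varepsilon$.

\noindent Put $\gamma=\Lambda(\omega+\varepsilon)<1$. Then every $f\in PW_{\omega}(G)$ satisfies
$$
\|f-Y^{U,f}_{k,\varepsilon}\|\leq 2\gamma^{k}\|f\|,\qquad k=2^{l},\quad l=1,2,\dots,
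$$
and $f$ is the limit of these splines as $l\to\infty$.
\end{thm}

We prove the following stronger statement, which needs no division into cases.

\begin{thm}\label{main}
Let $S$ be a $\Lambda$-set, $U=V(G)\setminus S$, $\varepsilon\geq 0$, $\omega\geq 0$ and $\gamma=\Lambda(\omega+\varepsilon)$. For every $f\in PW_{\omega}(G)$ and every real $t\geq 2$ the Variational Problem has exactly one solution, and
\begin{equation}\label{estimate}
\|f-Y^{U,f}_{t,\varepsilon}\|\leq \gamma^{t}\|f\|.
\end{equation}
In particular, if $\gamma<1$ then $Y^{U,f}_{t,\varepsilon}\to f$ in $L_{2}(G)$ as $t\to\infty$.
\end{thm}

\begin{rem}\label{conventions}
The order of a spline is counted in two ways in \cite{P09}. The definition there is the one given above. The proof in Section 4 of that paper, however, treats $Y^{U,f}_{k,\varepsilon}$ as the minimizer of $\|(\varepsilon I+\mathcal{L})^{k}Y\|$, which is the spline of order $2k$. For the spline of order $t$ that argument therefore gives the factor $2\gamma^{t/2}$. Theorem \ref{main} implies Theorem \ref{old} under either convention.
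\end{rem}

The proof in \cite{P09} first constructs the spline by an orthogonal projection in a Sobolev inner product. It then extends (\ref{poincare}) to dyadic powers of the operator, by splitting a spectral integral and by induction. Finally it combines the triangle inequality, the minimality of the spline and the Bernstein inequality, once for each of the two cases. The same scheme is followed in \cite[Appendix G]{C}. The simplest version known to us is that of Anis, Gadde and Ortega \cite{AGO}, for finite graphs and $\varepsilon=0$. They pass to higher powers by Jensen's inequality, and then estimate the error by the same comparison of norms, again with the factor $2\gamma^{t/2}$. In the proof below, the separate construction of the spline and the comparison of norms are both replaced by the inversion of one operator $T\geq I$.

The ingredients have precedents. The operator $T$ is the block of a power of the Laplacian on the unsampled vertices, and the least eigenvalue of such a block is the basis of the cutoff frequency estimates in \cite{AGO}. Our use of Bernoulli's inequality is the tangent line form of their convexity argument. The doubling of the exponent from $t/2$ to $t$ is an instance of the Aubin--Nitsche principle, abstract versions of which are given by Schaback \cite[Theorem 1]{S} and by Sloan and Kaarnioja \cite{SK}. Our contribution is to reduce the whole of Pesenson's theorem to the inequality $T\geq I$. No result from the papers just mentioned is used in the proof.

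\section{Variational splines and the Poincar\'e inequality}

We use only the standard functional calculus of a bounded self-adjoint operator $A$ \cite[Chapter VII]{RS}. For bounded real Borel functions $g$ on the spectrum of $A$, the map $g\mapsto g(A)$ is linear and multiplicative, preserves inequalities, and satisfies $\|g(A)\|\leq\sup|g|$. Also, if $A\geq I$ then $A$ is invertible and $\|A^{-1}\|\leq 1$.

\begin{thm}\label{spline}
Let $S$ be a $\Lambda$-set, $U=V(G)\setminus S$, $\varepsilon\geq 0$ and $t\geq 2$. Put $B=\Lambda(\varepsilon I+\mathcal{L})$. For every $f\in L_{2}(G)$ the Variational Problem has exactly one solution, and
$$
\|f-Y^{U,f}_{t,\varepsilon}\|\leq \|B^{t}f\|.
$$
\end{thm}

\begin{proof}
Let $P$ be the orthogonal projection onto $L_{2}(S)$, and let $T$ be the bounded self-adjoint operator on $L_{2}(S)$ given by $T\varphi=PB^{t}\varphi$. Bernoulli's inequality $x^{p}\geq 1+p(x-1)$, valid for $x\geq 0$ and $p\geq 1$, gives
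$$
\bigl(\Lambda(\varepsilon+\lambda)\bigr)^{t}\geq(\Lambda^{2}\lambda^{2})^{t/2}\geq 1+\frac{t}{2}\,(\Lambda^{2}\lambda^{2}-1),\qquad \lambda\geq 0.
$$
Substituting $\mathcal{L}$ for $\lambda$ and using (\ref{poincare}), we get for all $\varphi\in L_{2}(S)$
$$
\langle T\varphi,\varphi\rangle=\langle B^{t}\varphi,\varphi\rangle\geq\|\varphi\|^{2}+\frac{t}{2}\left(\Lambda^{2}\|\mathcal{L}\varphi\|^{2}-\|\varphi\|^{2}\right)\geq\|\varphi\|^{2}.
$$
Thus $T\geq I$. Hence the function
\begin{equation}\label{formula}
Y=f-T^{-1}PB^{t}f
\end{equation}
is well defined, agrees with $f$ on $U$, and satisfies $\|f-Y\|\leq\|B^{t}f\|$.

It remains to see that $Y$ is the spline. Any other function in $L_{2}(G)$ which agrees with $f$ on $U$ has the form $Y+\varphi$ with $0\neq\varphi\in L_{2}(S)$. By (\ref{formula}) we have $PB^{t}Y=0$, so $\langle B^{t}Y,\varphi\rangle=0$ and
$$
\|B^{t/2}(Y+\varphi)\|^{2}=\|B^{t/2}Y\|^{2}+\langle T\varphi,\varphi\rangle>\|B^{t/2}Y\|^{2}.
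$$
Since $B^{t/2}$ is a positive multiple of $(\varepsilon I+\mathcal{L})^{t/2}$, the function $Y$ is the only minimizer.
\end{proof}

\section{Reconstruction of Paley-Wiener functions}

\textbf{Proof of Theorem \ref{main}.}
If $f\in PW_{\omega}(G)$, then $B^{t}f=g(\mathcal{L})f$, where
$$
g(\lambda)=\bigl(\Lambda(\varepsilon+\lambda)\bigr)^{t}\,\mathbf{1}_{[0,\omega]}(\lambda),\qquad 0\leq g\leq\gamma^{t}.
$$
Hence $\|B^{t}f\|\leq\gamma^{t}\|f\|$, and Theorem \ref{spline} gives the result. \qed

\bigskip

\textbf{Proof of Theorem \ref{old}.}
In both cases take $t=k$ in Theorem \ref{main}. Under the other convention of Remark \ref{conventions}, take $t=2k$ and note that $\gamma^{2k}\leq\gamma^{k}$; then $k=1$ is allowed as well. \qed

\bigskip

We close with an example, not needed for the proofs, which shows that neither the range $t\geq 2$ nor the constant $1$ in Theorem \ref{main} can be improved.

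\bigskip

\textbf{Complete graphs.}
Let $G$ be the complete graph on $n\geq 2$ vertices. Then $\mathcal{L}=\mu(I-Q)$, where $\mu=n/(n-1)$ and $Q$ is the orthogonal projection onto the constants. Let $U$ be a single vertex, and let $\chi$ be the indicator function of $S=V(G)\setminus U$. For $\varphi\in L_{2}(S)$ the Cauchy--Schwarz inequality gives $\|Q\varphi\|^{2}\leq(1-1/n)\|\varphi\|^{2}$. Hence $\|\mathcal{L}\varphi\|^{2}\geq\mu^{2}\|\varphi\|^{2}/n$, and $S$ is a $\Lambda$-set with $\Lambda=\sqrt{n}/\mu$.

Take $f\equiv 1$, $\varepsilon>0$ and $\omega=\varepsilon^{2}$, so that $f\in PW_{\omega}(G)$. Since $T\geq(\Lambda\varepsilon)^{t}I$, the last paragraph of the proof of Theorem \ref{spline} shows that (\ref{formula}) is the spline for every $t>0$. From
$$
(\varepsilon I+\mathcal{L})^{t}=\varepsilon^{t}Q+(\varepsilon+\mu)^{t}(I-Q),\qquad PQ\chi=(1-1/n)\chi,
$$
we obtain
$$
f-Y^{U,f}_{t,\varepsilon}=\frac{n\varepsilon^{t}}{(n-1)\varepsilon^{t}+(\varepsilon+\mu)^{t}}\,\chi .
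$$
Here $\gamma=\sqrt{n}\,\varepsilon(1+\varepsilon)/\mu$, which is less than $1$ for small $\varepsilon$, and
$$
\lim_{\varepsilon\to 0}\frac{\|f-Y^{U,f}_{t,\varepsilon}\|}{\gamma^{t}\|f\|}=n^{1-t/2}\sqrt{1-\frac{1}{n}}.
$$
For $t=2$ the right-hand side tends to $1$ as $n\to\infty$, so the constant in (\ref{estimate}) is best possible at this order. For $0<t<2$ it is unbounded, so no estimate of the form $C\gamma^{t}\|f\|$ holds with $C$ independent of the graph. In particular, with the order counted as in the Variational Problem, Theorem \ref{old} does not extend to $l=0$.

\begin{thebibliography}{9}

\bibitem{AGO} A. Anis, A. Gadde and A. Ortega, \emph{Efficient sampling set selection for bandlimited graph signals using graph spectral proxies}, IEEE Trans. Signal Process. 64 (2016), 3775--3789; arXiv:1510.00297.

\bibitem{C} C. Chen et al., \emph{Graph signal sampling for inductive one-bit matrix completion: a closed-form solution}, arXiv:2302.03933.

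\bibitem{P08} I. Pesenson, \emph{Sampling in Paley-Wiener spaces on combinatorial graphs}, Trans. Amer. Math. Soc. 360 (2008), 5603--5627; erratum, ibid. 361 (2009), 3951.

\bibitem{P09} I. Pesenson, \emph{Variational splines and Paley-Wiener spaces on combinatorial graphs}, Constr. Approx. 29 (2009), 1--21; arXiv:1111.5897.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{S} R. Schaback, \emph{Superconvergence of kernel-based interpolation}, J. Approx. Theory 235 (2018), 1--19; arXiv:1607.04219.

\bibitem{SK} I. H. Sloan and V. Kaarnioja, \emph{Doubling the rate -- improved error bounds for orthogonal projection with application to interpolation}, arXiv:2308.06052.

\end{thebibliography}

\end{document}
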